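\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\tR}{\mathcal{R}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\pair}[1]{\langle#1\rangle}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
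\DeclareMathOperator{\Rel}{Rel}
\DeclareMathOperator{\ex}{ex}

\begin{document}

\title[The dimension of the rings of tautological forms]{The dimension of the rings of tautological forms on moduli spaces of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Jong and van der Lugt proved that the ring of tautological differential forms on the moduli space of genus $g$ curves with $r$ marked points is finite-dimensional. We give an asymptotic formula for its dimension as $g\to\infty$. It follows from an estimate, valid in all degrees up to the top one, for the number of linear relations among the forms attached to graphs. We also determine the dimension up to an exponential factor uniformly in $g$ and $r$, and show that for fixed $g$ its growth rate in $r$ is $(g+1)^2$.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{JL}, de Jong and van der Lugt lift the tautological cohomology rings of the moduli spaces of curves to rings of differential forms, and show that the lifted rings are still finite-dimensional. The purpose of this paper is to find out how large they are.

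\subsection{The rings of tautological forms}

Let $g\ge2$ and $r\ge0$, and let $\cC_g^r$ be the $r$-fold fiber power of the universal curve over $\cM_g$. Its complex dimension is
\[ n=3g-3+r. \]
Let $h$ be the Chern form on $\cC_g^2$ of the line bundle of the diagonal, with the metric given by Arakelov's Green's function. The rings of \emph{tautological forms} $\tR^*(\cC_g^r)$ are the smallest $\R$-algebras of differential forms that contain $h$, are stable under pullback along the maps that permute, repeat or forget marked points, and are stable under fiber integration along those of these maps that are submersions.

An \emph{$r$-marked graph} is a finite graph, possibly disconnected and with loops and multiple edges, in which $r$ distinct vertices are labeled $1,\dots,r$. It is \emph{contracted} if all unmarked vertices have degree at least $3$, and no unmarked vertex of degree $3$ carries a loop. We call the number of edges minus the number of unmarked vertices its \emph{order}. The finiteness theorem \cite[Theorem~C]{JL} rests on the fact that $\tR^{2d}(\cC_g^r)$ is spanned by forms attached to the contracted graphs of order $d$; see also \cite{thesis}. A basis is given in \cite{JL} for $d=1$. The growth of the dimensions in higher degree is left open in \cite[Section~1.4]{JL}, as is the problem of finding generators of the ideal $I^*(\cC_g^r)$ of exact tautological forms.

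Cohomology says little about these questions. For fixed $r$ the tautological cohomology ring has dimension $e^{O(\sqrt g)}$, and by Looijenga \cite{Lo} it vanishes above degree $2(g+r-2)$. The forms do persist beyond that range. Gao and Zhang \cite{GZ} and Hain \cite{Ha} proved that the Ceresa normal function has maximal rank for $g\ge3$, which implies that $\tR^{6g-6}(\cM_g)\ne0$.

\subsection{Statement of the main results}

Let $\tau=1.2564\ldots$ be the positive root of $e^\tau=1+2\tau$, and put
\[ \rho=\tau^2-\tau=0.3221\ldots,\qquad c=\frac{e^{\tau^2}}{2\pi\sqrt{2\tau-1}}=0.6273\ldots. \]

\begin{mainthm}\label{thm:A}
Fix $r\ge0$. As $g\to\infty$ we have
\[ \dim\tR^*(\cC_g^r)\sim\dim\tR^{2n}(\cC_g^r)\sim c\,\tau^r\,\frac{(n-1)!}{\rho^{n}}. \]
As $d\to\infty$ we have, uniformly for all $g$ with $d\le 3g-3$,
\[ \dim\tR^{2d}(\cC_g^r)\sim c\,(1+2\tau)^r\,\frac{(d-1)!}{\rho^{d}}. \]
\end{mainthm}

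The reason is that almost all graph forms are independent, in every degree. Define the \emph{excess} of a graph by $\ex(\Gamma)=\sum_v\max(\deg v-2,0)$, with the sum taken over all vertices. For a contracted graph of order $d$ we have
\begin{equation}\label{eq:excess}
2d=\ex(\Gamma)+\sum_{v\text{ marked}}\min(\deg v,2).
\end{equation}
Let $\cG_{g,r}(d)$ be the set of isomorphism classes of contracted $r$-marked graphs of order $d$ and excess at most $6g-6$. It contains all contracted graphs of order $d$ if $d\le3g-3$, and is empty if $d>n$.

\begin{mainthm}\label{thm:B}
For each $r\ge0$ there is a constant $C$ such that for all $g\ge3$ and $d\ge1$,
\[ 0\le|\cG_{g,r}(d)|-\dim\tR^{2d}(\cC_g^r)\le C^d\,d^{\,d-g/3}. \]
If $g/3<d\le3g-3$, then the difference is at least $C^{-d}d^{\,d-g/3}$.
\end{mainthm}

Our next result shows that there is no short list of generators.

\begin{mainthm}\label{thm:C}
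Fix $r\ge0$. As $g\to\infty$, the minimal number of generators of the algebra $\tR^*(\cC_g^r)$ and that of the ideal $I^*(\cC_g^r)$ are both asymptotic to $\dim\tR^*(\cC_g^r)$.
\end{mainthm}

Finally we let the number of marked points vary.

\begin{mainthm}\label{thm:D}
For all $g\ge2$ and $r\ge0$ we have, with an absolute implied constant,
\[ \log\dim\tR^*(\cC_g^r)=n\log\min(n,g^2)+O(n). \]
For fixed $g\ge 2$ and $r\to\infty$ we have $\dim\tR^*(\cC_g^r)=(g+1)^{2r}\,r^{O(1)}$.
\end{mainthm}

The main work is the upper bound in Theorem~\ref{thm:B}. We write the graph forms as symplectic contractions, as Kawazumi and Morita \cite{KM} do in cohomology and Kawazumi \cite{Ka} does for $2$-forms. A relation among them continues analytically to the product of Teichm\"uller space with its conjugate. Letting the Torelli group act on one factor only, we degenerate the relation to an identity in the invariant theory of $\GL_g$. Such identities are described by the second fundamental theorem, and we show that few of them can occur. The lower bound comes from the relation used by Morita in \cite{Mo03}.

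\subsection{Future directions}

We do not determine the relations exactly. One may ask whether, for large $g$ and $d\le3g-3$, they all come from the invariant theory of $\Sp_{2g}$. Our proof of Theorem~\ref{thm:B} confirms this only as far as the order of growth is concerned. We have also not determined the power of $r$ in Theorem~\ref{thm:D}.

\subsection{Overview of the paper}

Section~\ref{sec:prelim} sets up the graph forms. Sections~\ref{sec:torelli} and~\ref{sec:monodromy} contain the geometric input, which is used in Section~\ref{sec:model} to pass to an algebraic model. The relations in the model are bounded in Section~\ref{sec:relations}, and contracted graphs are counted in Section~\ref{sec:count}. The main theorems are proved in Sections~\ref{sec:ABC} and~\ref{sec:D}.

The letter $C$ denotes a constant that may change from line to line. It depends only on $r$, and in Lemma~\ref{lem:count} and Section~\ref{sec:D} it is absolute.

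\section{Preliminaries}\label{sec:prelim}

\subsection{Graph forms}

Subscripts denote pullbacks along projections, and $\int_i$ denotes integration over the $i$-th point. Put $\hat e=h_{11}/(2-2g)$ and $\lambda=\int_1\hat e^{\,2}$. By \cite[Section~5]{JL},
\[ \int_2\hat e_2=\int_2h_{12}=1,\qquad\int_2h_{12}\,\hat e_2=\hat e_1,\qquad\int_2h_{12}h_{23}=h_{13}. \]
It is convenient to replace $h$ by $b_{12}=h_{12}-\hat e_1-\hat e_2+\lambda$. Then $b_{11}=\lambda-2g\hat e_1$ and $\int_2b_{12}\hat e_2=0$, and we find
\begin{equation}\label{eq:b}
\begin{gathered}
\int_2b_{12}=\int_2b_{12}b_{22}=0,\qquad\int_2b_{12}b_{23}=b_{13},\\
\int_1b_{11}=-2g,\qquad\int_1b_{11}^2=4g(g-1)\lambda.
\end{gathered}
\end{equation}
For an $r$-marked graph $\Gamma$ of order $d$, let $\beta_\Gamma\in\tR^{2d}(\cC_g^r)$ be the product of the forms $b_{vw}$ over the edges $vw$, integrated over the points that belong to unmarked vertices. The following is a variant of \cite[Theorem~11.1]{JL}.

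\begin{lem}\label{lem:span}
The forms $\beta_\Gamma$ with $\Gamma\in\cG_{g,r}(d)$ span $\tR^{2d}(\cC_g^r)$.
\end{lem}
\begin{proof}
The spans of all the $\beta_\Gamma$ are closed under products, pullbacks and fiber integrals, since these operations glue graphs, merge or add marked vertices, and forget markings. They contain $\lambda$ by \eqref{eq:b}, hence $\hat e$, hence $h$. So they are the tautological rings. By \eqref{eq:b}, the form of a graph that is not contracted is zero or a multiple of the form of a smaller graph.

A $k$-form on $\cC_g$ is locally a sum of products with at least $k-2$ factors that are $1$-forms from $\cM_g$. The integrand of $\beta_\Gamma$ is a sum of products, over the vertices $v$, of forms of degree $\deg v$ pulled back from $\cC_g$; see \eqref{eq:bq} below. It therefore vanishes if $\ex(\Gamma)>6g-6$.
\end{proof}

Let $\Rel_{g,r}(d)\subset\C^{\cG_{g,r}(d)}$ be the space of linear relations among these forms. As the forms are real, its dimension is the difference considered in Theorem~\ref{thm:B}.

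\subsection{Symplectic contractions}

Let $\Sigma$ be a closed oriented surface of genus $g$, let $H_\Z=H_1(\Sigma,\Z)$ and $H=H_\Z\otimes\C$, and let $\cX\to\cT$ be the universal curve over Teichm\"uller space. We identify forms on $\cC_g^r$ with their pullbacks to the fiber power $\cX^r$. The Jacobian of the fiber $X_z$ is $J_z=H/(F_z+H_\Z)$, where $F_z$ is a Lagrangian subspace depending holomorphically on $z\in\cT$. Choose a holomorphic family of $(2g-2)$-th roots $\kappa_z$ of the canonical bundle, and embed $X_z$ in $J_z$ by $x\mapsto x-\kappa_z$. The real isomorphisms $J_z\cong H_\R/H_\Z$ give a map $a\colon\cX\to H_\R/H_\Z$ and an $H$-valued $1$-form $q=da$.

The Betti form of the universal Jacobian is, up to sign, half the intersection pairing of $da$ with itself. By \cite[Corollary~6.2]{JL}, its pullback along $\sum m_i(x_i-\kappa)$ is $-\frac12\sum_{i,j}m_im_jb_{ij}$ whenever $2g-2$ divides $\sum m_i$. Hence, for the right choice of sign of the intersection pairing,
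\begin{equation}\label{eq:bq}
b_{ij}=\pair{q_i,q_j}.
\end{equation}

Let $A$ be a supercommutative algebra, and give $A\otimes\Lambda H$ the product $(\alpha\otimes x)(\alpha'\otimes x')=\alpha\alpha'\otimes(x\wedge x')$. Elements of $A^{\mathrm{odd}}\otimes H$ commute, and the pairing is symmetric on them. Suppose that a product of $\deg v$ such elements is placed at each vertex $v$ of $\Gamma$. We \emph{contract along $\Gamma$} by distributing the factors over the half-edges at $v$ in all possible ways, multiplying the pairings along the edges, and summing. This is the $A$-linear extension of an $\Sp(H)$-invariant linear form on $\bigotimes_v\Lambda^{\deg v}H$, so it applies to arbitrary elements of $A\otimes\Lambda^{\deg v}H$.

For contracted $\Gamma$ we write $\Gamma(q_1,\dots,q_r;\mu_3,\mu_4,\dots)$ for the result of placing $q_i^k/k!$ at the $i$-th marked vertex, if it has degree $k$, and $\mu_k$ at each unmarked vertex of degree $k$. By \eqref{eq:bq} and Fubini's theorem,
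\begin{equation}\label{eq:contraction}
\beta_\Gamma=\Gamma(q_1,\dots,q_r;\mu_3,\mu_4,\dots)\quad\text{for}\quad\mu_k=\int_{\cX/\cT}\frac{q^k}{k!}\in A^{k-2}(\cT)\otimes\Lambda^kH.
\end{equation}

\subsection{A rough count}

\begin{lem}\label{lem:count}
There are at most $C^mm^{e/2}$ isomorphism classes of graphs with at most $m$ vertices, at most $m$ edges, and excess at most $e$.
\end{lem}
\begin{proof}
A component with first Betti number $k$ has excess at least $2k-2$. It is obtained from a plane tree by choosing $2k$ leaves and joining them in pairs. For $k\ge1$ there are $(2k-1)!!\le(2m)^{k-1}$ pairings. There are at most $C^m$ choices for the plane forest and the leaves.
\end{proof}

\section{Tangent spaces of the Torelli locus}\label{sec:torelli}

In Sections~\ref{sec:torelli}--\ref{sec:relations} we assume that $g\ge3$. Let $V$ be a vector space of dimension $g$. Given a curve $X$ of genus $g$ and an isomorphism $H^0(X,\omega)^*\cong V$, the differential of the period map is the dual $H^0(X,\omega^2)^*\to\Sym^2V$ of the multiplication map. We call its image a \emph{period subspace}.

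\begin{prop}\label{prop:period}
For $p\le3g-3$, the spaces $\Lambda^pT$ with $T$ a period subspace span $\Lambda^p\Sym^2V$.
\end{prop}
\begin{proof}
By contracting with covectors we reduce to $p=3g-3$. Let $W_g$ be the span. It is stable under $\GL(V)$, and by continuity it contains the images of $\Lambda^{3g-3}H^0(X,\omega^2)^*$ for stable curves $X$ as well. For $g=3$ a plane quartic has $T=\Sym^2V$. We now pass from $V$ to $V'=V\oplus\C e$.

Glue two points $x,y$ of $X$, and let $e$ be the residue at the node. Take the basis of the dual space of quadratic differentials on the nodal curve that consists of extensions of a basis of $H^0(X,\omega^2)^*$, the coefficient of the double pole, and the coefficients of the simple poles at $x$ and $y$. The first $3g-3$ of these map to elements $\theta_i\in\Sym^2V$ modulo $eV'$. Up to scalars and multiples of $e^2$, the last three map to $e^2$, $ev_x$, $ev_y$, where $v_x,v_y\in V$ represent points of the canonical curve. Since $W_{g+1}$ is stable under scaling of $e$, it contains the part of lowest degree in $e$ of the wedge product, which is
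\[ \theta_1\wedge\dots\wedge\theta_{3g-3}\wedge e^2\wedge ev_x\wedge ev_y. \]
The canonical curve spans $V$. So by induction $W_{g+1}$ contains $\Xi\wedge e^2\wedge ev\wedge ev'$ for all $\Xi\in\Lambda^{3g-3}\Sym^2V$, all $v,v'\in V$ and all $e\in V'\setminus V$.

Let $e_1,\dots,e_{g+1}$ be a basis of $V'$ extending a basis of $V$. The representation $\Lambda^{3g}\Sym^2V'$ is multiplicity free, with highest weight vectors $m_E=\bigwedge_{(i,j)\in E}e_ie_j$, where $E$ runs through the order ideals of size $3g$ in $\{(i,j):1\le i\le j\le g+1\}$; see \cite{Ko}. Wedge monomials are orthogonal for the standard unitarily invariant inner product. It therefore suffices to find, for each $E$, an element of $W_{g+1}$ in which $m_E$ has nonzero coefficient.

The size of $E$ forces $(1,3)\in E$ and $(4,g+1)\notin E$. For $i=1,2,3$ let $f_i=e_ie_{g+1}$ if $(i,g+1)\in E$, and $f_i=e_ie_1$ otherwise. These are factors of $m_E$, and the product $\Xi$ of the remaining factors lies in $\Lambda^{3g-3}\Sym^2V$. Take $e=e_1+e_{g+1}$. Then $f_i$ occurs in the $i$-th of the elements $e^2,ee_2,ee_3$ and not in the other two. So $\Xi\wedge e^2\wedge ee_2\wedge ee_3$ is as required.
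\end{proof}

\section{Analytic continuation and monodromy}\label{sec:monodromy}

\subsection{The complexified family}

Let $S\subset\cT\times\overline\cT$ be the set of $s=(z,w)$ with $F_z\cap\overline{F_w}=0$. It contains the diagonal, and it is connected, being the complement of a proper analytic subset. Let $\Pi$ be the projection of $H$ onto $F_z$ along $\overline{F_w}$, and put
\[ D=d\Pi,\qquad x'=(1-\Pi)x,\qquad x''=\Pi x\quad(x\in H). \]
Let $Y_s$ be the preimage of $X_z\times\overline{X_w}$ under the covering $H/H_\Z\to J_z\times\overline{J_w}$. These complex surfaces form a holomorphic family $\cY\subset S\times H/H_\Z$ over $S$. We again write $a$ for the projection to $H/H_\Z$, and $q=da$. This is now a holomorphic $1$-form.

Let $\widetilde\Sigma$ be the maximal abelian cover of $\Sigma$. A smooth trivialization of $\cX$ compatible with the markings lifts to $H_\Z$-equivariant maps $f_z\colon\widetilde\Sigma\to H/F_z$. The formula
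\begin{equation}\label{eq:a}
a(x,y)=(1-\Pi)f_z(x)+\Pi\,\overline{f_w(y)}
\end{equation}
identifies $Y=(\widetilde\Sigma\times\widetilde\Sigma)/H_\Z$ with $Y_s$. The locus $z=w$, $x=y$ is a copy of $\cX$. It is totally real of maximal dimension, and on it $q$ is the form of Section~\ref{sec:prelim}. We let $\nu\in H_\Z$ act on $Y$ through the second factor. This is a holomorphic automorphism of $\cY$ over $S$, with
\begin{equation}\label{eq:deck}
\nu^*q=q+D\nu.
\end{equation}

For a piecewise smooth $2$-chain $Z$ in $Y$, define
\[ \mu_k(Z)=\int_Zq^k/k!\in A^{k-2}(S)\otimes\Lambda^kH\qquad(k\ge2). \]
A holomorphic form on $\cY$ vanishes on any three vertical vectors. Inserting lifts of $k-2$ tangent vectors of $S$ into $q^k/k!$ therefore gives a holomorphic $2$-form on $Y_s$ that is independent of the lifts, and the value of $\mu_k(Z)$ is its integral over $Z$. In particular $\mu_k(Z)$ has type $(k-2,0)$. If $Z$ is a cycle, then $\mu_k(Z)$ is closed, hence holomorphic, and its value at $s$ depends only on the homology class of $Z$ in $Y_s$. For the diagonal cycle $\Delta$, it extends the form $\mu_k$ of \eqref{eq:contraction}.

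Give $\Sigma$ the usual cell structure with one vertex, $2g$ edges and one face. Let $R=\C[H_\Z]$ with augmentation ideal $\fm$, so that $\fm^j/\fm^{j+1}=\Sym^jH$. The cellular complex of $\widetilde\Sigma$ is $R\to H\otimes R\to R$, and the products of two edges span the summand $H\otimes H\otimes R$ of the $2$-chains of $Y$. Define a linear map $\sigma$ on $H\otimes H\otimes\Sym^jH$ by
\begin{equation}\label{eq:sigma}
\sigma(x\otimes y\otimes\nu_1\cdots\nu_j)=(x'\wedge y'')\,D\nu_1\cdots D\nu_j.
\end{equation}

\begin{lem}\label{lem:symbol}
The map $\mu_{j+2}$ vanishes on $H\otimes H\otimes\fm^{j+1}$ and induces $\pm\sigma$ on $H\otimes H\otimes\fm^j/\fm^{j+1}$.
\end{lem}
\begin{proof}
By \eqref{eq:a}, the value of $\mu_2$ on the product of two edges with classes $x,y$ is $\pm x'\wedge y''$. Put $\mu=\sum_{k\ge2}\mu_k$. By \eqref{eq:deck} we have $\mu(\nu Z-Z)=(e^{D\nu}-1)\mu(Z)$. Now iterate.
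\end{proof}

\subsection{The action of the Torelli group}

Let $\gamma$ be a mapping class of $\Sigma$ relative to a disc that has the vertex on its boundary, and let $\tilde\gamma$ be its lift fixing a base point of $\widetilde\Sigma$ over the vertex. Write $w\gamma\in\cT$ for the curve $X_w$ with its marking composed with $\gamma$. The roots $\kappa_w$ and $\kappa_{w\gamma}$ differ by a torsion point. Hence $f_{w\gamma}$ is equivariantly homotopic, inside its image, to $\gamma_*^{-1}f_w\tilde\gamma+\psi(\gamma)$ for some $\psi(\gamma)\in H_\Q$. This element is unique since $\pi_1(\Sigma)$ has trivial center, and it is independent of $w$ by continuity. The map $\psi$ is a crossed homomorphism (compare Earle \cite{Ea}), so on the Torelli group it is an equivariant homomorphism. Let $G$ be its kernel in the Torelli group.

For $\gamma\in G$ the map $(z,w,a)\mapsto(z,w\gamma,a)$ is an automorphism of $\cY$. It preserves $q$, and pulls back $\mu_k(\Delta)$ to $\mu_k(\Delta_\gamma)$, where $\Delta_\gamma=(1\times\tilde\gamma)\Delta$.

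The class $\gamma$ acts on the free fundamental group of the $1$-skeleton and fixes the boundary word. So, up to homotopy, $\tilde\gamma$ acts trivially on the outer terms of the cellular complex, and on $H\otimes R$ by a matrix $M(\gamma)\equiv1\bmod\fm$. This is the Magnus representation; see \cite{Mo93}. The cycle $\Delta$ is homologous to a cellular one. Let $\Delta_{11}$ be the component of the latter in $H\otimes H\otimes R$. In homology we then have
\begin{equation}\label{eq:magnus}
\Delta_\gamma=\Delta+\bigl(1\otimes(M(\gamma)-1)\bigr)\Delta_{11}.
\end{equation}
Modulo $\fm$, the element $\Delta_{11}$ is the K\"unneth component in $H\otimes H$ of the diagonal of $\Sigma$. We use this tensor to identify $\End(H)$ with $H\otimes H$.

Let $G_j=\{\gamma\in G:M(\gamma)\equiv1\bmod\fm^j\}$. The \emph{leading terms} $M(\gamma)-1\bmod\fm^{j+1}$ of its elements form an additive subgroup of $H\otimes H\otimes\Sym^jH$, which is Zariski dense in its span $\fg_j$. Taking commutators, we see that $\bigoplus_j\fg_j$ is a Lie subalgebra of $\End(H)\otimes\Sym H$.

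For $j\ge1$ let $\cF_j$ be the space of tensors $\sum x\otimes y\otimes P\in H\otimes H\otimes\Sym^jH$ with the following properties:
\begin{itemize}
\item all symplectic traces vanish;
\item exchanging the first two factors multiplies the tensor by $(-1)^j$;
\item $\sum x\otimes yP=0$ in $H\otimes\Sym^{j+1}H$.
\end{itemize}
By Pieri's rule, the last two conditions define the Schur module of the partition $(j,2)$ for even $j$, and of $(j,1,1)$ for odd $j$. By Weyl's construction \cite{We}, its traceless part $\cF_j$ is an irreducible representation of $\Sp(H)$. In particular $\cF_1$ is the primitive part of $\Lambda^3H$.

\begin{lem}\label{lem:lie}
We have $\cF_j\subset\fg_j$ for all $j\ge1$.
\end{lem}
\begin{proof}
Johnson \cite{Jo} showed that the classes of $\gamma(x)x^{-1}$ modulo triple commutators define an equivariant homomorphism $\tau_1$ from the Torelli group onto $\Lambda^3H_\Z\subset\operatorname{Hom}(H,\Lambda^2H)$. A commutator $[x,y]$ lifts to the chain $y\otimes x-x\otimes y$ in $H\otimes\fm/\fm^2$. So the leading term of $M(\gamma)$ in degree $1$ is $\pm\tau_1(\gamma)$. The rational span of the image of $(\tau_1,\psi)$ is a subrepresentation of $\Lambda^3H_\Q\oplus H_\Q$ that maps onto the first summand. It therefore contains the primitive part of that summand, and it follows that $\cF_1\subset\fg_1$.

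The Lie algebra generated by $\cF_1$ is stable under $\Sp(H)$, so it remains to show that it contains one nonzero element of $\cF_j$. Let $\nu$ be a member of a symplectic basis, and let $H'$ be the span of the other $g-1$ pairs. For $x\in H'$ put
\[ \hat x=x\otimes1-\nu\otimes(x/\nu)\in H\otimes(\Sym H)[\nu^{-1}]. \]
Since $\pair{\hat x,\hat y}=\pair{x,y}$, the rule $x\otimes y\mapsto\hat x\otimes\hat y$ defines a multiplicative map $B\mapsto\hat B$ from $\End(H')$ to $\End(H)\otimes(\Sym H)[\nu^{-1}]$. The element $\nu(\hat x\otimes\hat y-\hat y\otimes\hat x)$ is the alternating tensor $x\wedge y\wedge\nu$. Hence $\nu\hat B\in\cF_1$ for $B$ in the traceless part $\mathfrak p$ of $\Lambda^2H'$. As $\dim H'\ge4$, the decomposition $\mathfrak{sl}(H')=\Sym^2H'\oplus\mathfrak p$ satisfies $[\mathfrak p,\mathfrak p]=\Sym^2H'$ and $[\mathfrak p,\Sym^2H']=\mathfrak p$. By induction, our Lie algebra contains $\nu^j(\hat x\otimes\hat y+(-1)^j\hat y\otimes\hat x)$ for independent orthogonal $x,y\in H'$. This is a nonzero element of $\cF_j$.
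\end{proof}

\section{An algebraic model}\label{sec:model}

We keep $g,r,d$ fixed. Let $V=\C^N$ with $N\ge g$, and take for $H$ the symplectic space $V\oplus V^*$, with projections $x\mapsto x'\in V$ and $x\mapsto x''\in V^*$. Let $A$ be the exterior algebra generated by the linear coordinates on $\Sym^2V$ and on $\Sym^2V^*$, and by symbols $\xi_i,\xi_i^*$ for $1\le i\le r$. Let
\[ D\in A\otimes(\Sym^2V\oplus\Sym^2V^*)\subset A\otimes\End(H) \]
be the tautological element, and define $\cF_j$ and $\sigma$ as before. For $\Phi_j\in\cF_j$, $\nu_i\in H$, $\bv_i\in V$ and $\bv_i^*\in V^*$ consider
\begin{equation}\label{eq:model}
\Gamma\bigl(Q_1,\dots,Q_r;\sigma(\Phi_1),\sigma(\Phi_2),\dots\bigr),\qquad Q_i=\xi_i\bv_i+\xi_i^*\bv_i^*+D\nu_i.
\end{equation}
Let $\Psi_N(\Gamma)$ be the part of \eqref{eq:model} that has degree at most $3g-3$ in the coordinates on $\Sym^2V$, and degree at most $3g-3$ in those on $\Sym^2V^*$. It belongs to the space $\cP_N$ of $\GL(V)$-invariant $A$-valued polynomials in the $\Phi_j,\nu_i,\bv_i,\bv_i^*$. We obtain a linear map $\Psi_N\colon\C^{\cG_{g,r}(d)}\to\cP_N$.

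\begin{prop}\label{prop:model}
We have $\dim\Rel_{g,r}(d)\le\dim\ker\Psi_g$.
\end{prop}
\begin{proof}
Give $\Gamma$ the weight $\sum(\deg v-2)^2$, summed over the unmarked vertices. Let $\sum c_\Gamma\beta_\Gamma=0$ be a nontrivial relation, and let $\sum'$ denote the sum over those of its terms that have the highest weight. We will show that $\sum'c_\Gamma\Psi_g(\Gamma)=0$. This suffices, because the top components of the elements of a subspace of a graded space span a space of the same dimension.

\emph{Step 1: continuation.} The form $\sum c_\Gamma\Gamma(q_i;\mu_k(\Delta))$ is holomorphic on the connected fiber power $\cY^r$. Its pullback to the maximal totally real submanifold $\cX^r$ is zero, so the form itself is zero. Applying $\gamma\in G$ gives
\[ \sum c_\Gamma\,\Gamma\bigl(q_1,\dots,q_r;\mu_3(\Delta_\gamma),\mu_4(\Delta_\gamma),\dots\bigr)=0. \]

\emph{Step 2: the unmarked vertices.} These have degree at most $2d+2$. For $1\le j\le2d$ choose $\gamma_j\in G_j$, with leading term $\Phi_j$. For a positive integer $t$ let $\gamma$ be the product of the $t^{j^2}$-th powers of the $\gamma_j$. Then
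\[ M(\gamma)=\prod_j\sum_{l_j\ge0}\binom{t^{j^2}}{l_j}\bigl(M(\gamma_j)-1\bigr)^{l_j}. \]
Modulo $\fm^{p+1}$ only the terms with $\sum jl_j\le p$ remain. Their degree in $t$ is $\sum j^2l_j\le p^2$, with equality only for the term $t^{p^2}(M(\gamma_p)-1)$. By \eqref{eq:magnus} and Lemma~\ref{lem:symbol}, the form $\mu_{p+2}(\Delta_\gamma)$ is $\pm t^{p^2}\sigma(\Phi_p)$ plus a polynomial in $t$ of lower degree. Taking the top coefficient in Step~1, and using Zariski density and Lemma~\ref{lem:lie}, we find that
\[ \sum\nolimits'c_\Gamma\,\Gamma\bigl(q_1,\dots,q_r;\sigma(\Phi_1),\sigma(\Phi_2),\dots\bigr)=0\qquad\text{for all }\Phi_j\in\cF_j. \]

\emph{Step 3: the marked vertices.} By \eqref{eq:deck} we may replace $q_i$ by $q_i+D\nu_i$, first for $\nu_i\in H_\Z$ and then for all $\nu_i\in H$. Fix $s=(z,w)$, and put $V=\overline{F_w}$ and $V^*=F_z$. In local coordinates on the two curves, \eqref{eq:a} gives
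\[ q_i=\bv_i\,dx_i+\bv_i^*\,dy_i+q_i^\circ. \]
Here $\bv_i\in V\cong H/F_z$ is tangent to $X_z$, the vector $\bv_i^*\in V^*$ is tangent to $\overline{X_w}$, and $q_i^\circ\in T_s^*S\otimes H$. Multiply $\Phi_j$ by $t^j$, $\nu_i$ by $t$ and $T^*_sS$ by $t^{-1}$, and let $t\to\infty$. This removes $q_i^\circ$ and changes nothing else. The resulting identity is linear in each $\bv_i$ and $\bv_i^*$ on the terms where that vector occurs. As the points move independently on the two curves, these vectors span $V$ and $V^*$. So $\sum'c_\Gamma$ applied to \eqref{eq:model} gives zero for all $\Phi_j,\nu_i,\bv_i,\bv_i^*$, provided that $D$ is specialized to the value of $d\Pi$ at $s$.

\emph{Step 4: the tangent vectors.} The tangent space at $F$ to the Lagrangian Grassmannian is $\Sym^2(H/F)$. At the pair $(V^*,V)$, the derivative of $\Pi$ in the direction $(\theta,\theta^*)\in\Sym^2V\oplus\Sym^2V^*$ is $\theta-\theta^*$. Let $p,p'\le3g-3$, and consider the tuples $(F_z,\theta_1,\dots,\theta_p)$ and $(\overline{F_w},\theta^*_1,\dots,\theta^*_{p'})$ whose tangent vectors come from $\cT$ and $\overline\cT$. Evaluate the identity of Step~3 on these vectors, taking for $\bv_i,\bv_i^*$ the projections of fixed vectors of $H$. It says that a rational function of the two tuples, regular where the two Lagrangians are transversal, vanishes.

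Each of the two sets of tuples is stable under $\Sp(H_\Z)$, which is Zariski dense in $\Sp(H)$. The function therefore still vanishes when the tuples are moved by two independent elements of $\Sp(H)$. So for a fixed splitting $H=V\oplus V^*$, the identity holds whenever the $\theta_l$ lie in a period subspace of $\Sym^2V$ and the $\theta_l^*$ lie in a period subspace of $\Sym^2V^*$. It is linear in $\theta_1\wedge\dots\wedge\theta_p$ and in $\theta^*_1\wedge\dots\wedge\theta^*_{p'}$. By Proposition~\ref{prop:period} it holds for all $\theta_l$ and $\theta_l^*$.
\end{proof}

\section{Relations in the model}\label{sec:relations}

\subsection{Diagrams}

A \emph{diagram} is a graph whose vertices are labeled by the variables $\Phi_j$ (degree $j+2$), $D$ (degree $2$) and $\nu_i,\bv_i,\bv_i^*$ (degree $1$). The half-edges at a vertex are identified with the tensor slots of its variable, and each edge has a $V$-end and a $V^*$-end. We call the edges of a diagram \emph{segments}, and its $D$-vertices \emph{beads}. The \emph{shape} of a diagram is obtained by forgetting the identification of half-edges with slots.

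Contracting along the segments, and multiplying by one of the $4^r$ monomials in the $\xi_i,\xi_i^*$, gives an element of $\cP_N$, defined up to sign. By the first fundamental theorem of invariant theory \cite{We}, these elements span $\cP_N$. If we cut $g+1$ segments of a diagram and reconnect the $V$-ends to the $V^*$-ends in all ways, with signs, we obtain an \emph{alternating sum}. Up to sign it depends only on the cut diagram. The inclusions $\C^g\subset\C^N$ and $(\C^g)^*\subset(\C^N)^*$ give a restriction map $\cP_N\to\cP_g$, which preserves diagrams and takes $\Psi_N$ to $\Psi_g$.

\begin{lem}\label{lem:sft}
The kernel of $\cP_N\to\cP_g$ is spanned by alternating sums.
\end{lem}
\begin{proof}
After polarization, a homogeneous element of $\cP_N$ is a combination of complete contractions on a tensor power of $H$, restricted to a subspace. This subspace is the common kernel of equivariant maps $\phi_l$ built from permutations of slots, projections to $V$ and $V^*$, and traces, by formulas independent of $N$. Suppose that the combination vanishes on the subspace in dimension $g$. By complete reducibility it then has the form $\sum\lambda_l\circ\phi_l$ with $\lambda_l$ invariant, and each $\lambda_l$ is a combination of complete contractions. Subtracting this expression does not change the element of $\cP_N$. What remains vanishes on the whole tensor power in dimension $g$. By the second fundamental theorem \cite{We}, it is a combination of alternating sums.
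\end{proof}

\subsection{Detecting a graph}

We attach a shape $\Theta_\Gamma$ to each $\Gamma\in\cG_{g,r}(d)$.

Every graph has an orientation in which the indegree and outdegree of each vertex differ by at most one. Apply this to $\Gamma$ with its loops deleted and its univalent vertices merged into one vertex, and orient the loops arbitrarily. Next, at each vertex declare one outgoing and one incoming half-edge to be \emph{plain}, as far as these exist. At marked vertices the choice is arbitrary. For the unmarked vertices we proceed as follows.
\begin{itemize}
\item Choose a maximal collection of vertex-disjoint directed cycles of length at least $2$ through unmarked vertices, and make their half-edges plain.
\item At the other unmarked vertices, avoid loops as far as possible, and never take both halves of one loop. This can be done because $\Gamma$ is contracted.
\end{itemize}

Split each marked vertex into univalent vertices, called \emph{legs}, and put a bead on each half-edge that is not plain. A plain outgoing half-edge ends in a $V$-slot of its vertex. Any other outgoing half-edge ends in a $V^*$-slot, and its bead has two $V$-slots. For incoming half-edges exchange $V$ and $V^*$. Label an unmarked vertex of degree $j+2$ by $\Phi_j$, and a leg at $i$ by $\bv_i$, $\bv_i^*$ or $\nu_i$ according as it is plain outgoing, plain incoming or not plain. This defines $\Theta_\Gamma$.

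The number of beads is $\ex(\Gamma)\le6g-6$. Only univalent vertices have unequal numbers of plain outgoing and plain incoming half-edges. So by the choice of orientation the numbers of beads of the two kinds differ by at most one, and both are at most $3g-3$.

\begin{lem}\label{lem:detect}
For $N$ large there are linear forms $\ell_\Gamma$ on $\cP_N$ that vanish on all diagrams whose shape is not $\Theta_\Gamma$, and such that $\ell_\Gamma(\Psi_N(\Gamma'))\ne0$ if and only if $\Gamma'=\Gamma$.
\end{lem}
\begin{proof}
Give each segment of $\Theta_\Gamma$ its own pair of dual basis vectors, placed at its $V$-end and its $V^*$-end. For a half-edge $\eta$ of $\Gamma$, let $e_\eta$ be the vector in the corresponding slot of its vertex or leg.

Let $v$ be unmarked of degree $k$. The vectors $e_\eta$ at $v$ are mutually orthogonal, since every loop at $v$ carries a bead. Let $(c_{\eta\zeta})$ be a matrix indexed by the half-edges at $v$, with zero diagonal, zero row sums and $c_{\zeta\eta}=(-1)^kc_{\eta\zeta}$. Then
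\[ \Phi_v=\sum_{\eta,\zeta}c_{\eta\zeta}\,e_\eta\otimes e_\zeta\otimes\prod_{\chi\ne\eta,\zeta}e_\chi \]
lies in $\cF_{k-2}$. Let $P_v$ consist of the plain outgoing half-edge at $v$, together with its other half if it lies on a loop. Define $P_v^*$ likewise from the plain incoming half-edge. We choose the matrix so that
\begin{equation}\label{eq:cv}
c_v=\sum_{\eta\in P_v,\ \zeta\in P_v^*}c_{\eta\zeta}\ne0.
\end{equation}
For odd $k$, take the matrix of an oriented triangle on the two plain half-edges and one half-edge outside $P_v\cup P_v^*$. For even $k$, take the matrix of a $4$-cycle with alternating signs, in which the two plain half-edges are adjacent and the other two lie outside $P_v\cup P_v^*$. This is impossible only if $k=4$ and $v$ has two loops. In that case take $c_{\eta\zeta}=-2$ for the two halves of one loop, and $c_{\eta\zeta}=1$ for halves of different loops.

Introduce an even parameter $t_v$ for each unmarked vertex and each leg, and an odd parameter $\epsilon_o$ for each bead $o$. For $\Phi_j$ substitute the sum of the $t_v\Phi_v$ with $\deg v=j+2$. For each of $\nu_i,\bv_i,\bv_i^*$ substitute the sum of the $t_ve_\eta$ over the legs with that label. For $D$ substitute the sum over the beads of $\epsilon_o$ times the product of the two vectors at $o$. Let $\ell_\Gamma$ extract the coefficient of the product of all $t_v$, all $\epsilon_o$, and the $\xi_i,\xi_i^*$ that belong to plain legs.

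In this coefficient each basis vector occurs once and has to be paired with its dual. So $\ell_\Gamma$ kills all diagrams of other shapes. It also kills $\Psi_N(\Gamma')$ for $\Gamma'\ne\Gamma$, since erasing the beads from any diagram of $\Psi_N(\Gamma')$ and rejoining the legs gives back $\Gamma'$.

It remains to compute $\ell_\Gamma(\Psi_N(\Gamma))$. A term of $\sigma(\Phi_v)$ leaves one $V$-slot and one $V^*$-slot of $v$ untouched and applies $D$ to all other slots. Each of those slots then uses the adjacent bead, and the term is zero if there is none. A leg uses its adjacent bead if and only if it is not plain. Every bead must be used exactly once. One possibility is that each bead is used by the half-edge on which it was placed. This contributes a nonzero multiple of the product of the entries $c_{\eta\zeta}$ of the plain pairs. Indeed there is exactly one way to pair the remaining vectors, and it occurs with positive multiplicity in the contraction along $\Gamma$.

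A bead can be used from the other side only if the other half of its edge is plain. Consider the edges with plain head for which this happens. They do not meet the legs. Exactly one $V^*$-slot is untouched at each unmarked vertex, so as many of these edges enter it as leave it. Hence they form directed cycles, all of whose edges are plain at the head and not at the tail. By maximality, such a cycle of length at least $2$ meets one of the chosen cycles. Its edge entering a common vertex then belongs to that chosen cycle and so is plain at the tail, a contradiction. The same argument applies to edges with plain tail.

Thus the only freedom is to leave untouched an arbitrary pair in $P_v\times P_v^*$ at each $v$. The two choices at a loop differ by interchanging two basis vectors of $V$, so they contribute equally apart from the factor $c_{\eta\zeta}$. It follows that $\ell_\Gamma(\Psi_N(\Gamma))$ is a nonzero multiple of $\prod_vc_v$, which is nonzero by \eqref{eq:cv}.
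\end{proof}

\subsection{Counting relations}

\begin{prop}\label{prop:kernel}
We have $\dim\ker\Psi_g\le C^dd^{\,d-g/3}$.
\end{prop}
\begin{proof}
Let $N$ be large and $\ell=(\ell_\Gamma)_\Gamma$. By Lemma~\ref{lem:detect} the map $\ell\circ\Psi_N$ is injective. By Lemma~\ref{lem:sft} it sends $\ker\Psi_g$ into the span of the images of the alternating sums. Such an image is zero unless the cut diagram can be obtained by cutting a diagram of some shape $\Theta_\Gamma$. It therefore suffices to count the cut diagrams of this kind whose alternating sum is nonzero. They have two properties.
\begin{enumerate}
\item No bead has both its segments cut, because $D$ is symmetric in its two slots.
\item At most two components consist of a single trivalent vertex.
\end{enumerate}
To see (2), note that such a vertex has either one or two $V$-slots. Interchanging two components of the same type exchanges three pairs of cut ends, and so changes the sign of the alternating sum. It also leaves the sum unchanged, as $\Phi_1$ is an even variable.

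Split the marked vertices of $\Gamma$ into legs, and call an edge of this graph \emph{cut} if one of its segments is cut. Let $s_1$ be the number of cut edges. By (1) an edge is cut at most twice, and in that case it has two beads, which form a component of the cut diagram. Let $s_2$ be the number of such edges, so that $s_1+s_2=g+1$.

Let $j_v$ be the number of half-edges at $v$ that lie on cut edges. Put $l_v=j_v$ for a leg and $l_v=\min(j_v,\deg v-2)$ for an unmarked vertex, and let $L=\sum l_v$. Let $m$ be the number of vertices with $\deg v=j_v=3$. These have $j_v=2l_v+1$, and all others have $j_v\le2l_v$. Hence
\[ 2s_1\le2L+m. \]
The cut edges carry at most $L$ beads. By (2), all but two of the $m$ vertices keep one of these beads in their own component. Hence
\[ 2s_2+m-2\le L. \]
Adding the two inequalities gives $2(g+1)\le3L+2$, that is, $L\ge2g/3$.

Now $2d$ is the number of legs plus the sum of $\deg v-2$ over the unmarked vertices. Deleting the cut edges therefore leaves a graph with at most $2d$ vertices, at most $3d$ edges and excess at most $2d-L\le2d-2g/3$. By Lemma~\ref{lem:count} there are at most $C^dd^{\,d-g/3}$ such graphs. The cut diagram is determined by this graph, the numbers $j_v$, and a bounded amount of information at each of the at most $6d$ half-edges of $\Gamma$: the adjacent chain of beads, the slot types, the label if it is a leg, and whether it is the first or second slot of its vertex. The order of the other slots is irrelevant by symmetry. These data contribute a factor at most $C^d$.
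\end{proof}

\section{Counting contracted graphs}\label{sec:count}

Let $N_r(d)$ be the number of isomorphism classes of contracted $r$-marked graphs of order $d$. Let $N'_r(d)$ count those in which all marked vertices have degree at least $2$. The methods below are standard; compare \cite{Pa} for the generating functions and \cite{Bo} for unlabeled regular graphs.

\begin{prop}\label{prop:count}
As $d\to\infty$ we have
\[ N_r(d)\sim c\,(1+2\tau)^r(d-1)!\,\rho^{-d},\qquad N'_r(d)\sim c\,\tau^r(d-1)!\,\rho^{-d}. \]
\end{prop}
\begin{proof}
We first count with weights $1/|\operatorname{Aut}|$, where automorphisms act on half-edges. Put $U=e^x-1-x-x^2/2$ and $B=(1-2U/x^2)^{-1}$. Let $P(x)$ be the exponential generating function, by number of half-edges, of some auxiliary structure. Consider the graphs formed by matching the half-edges of such a structure and of $u$ \emph{ordinary} vertices of degree at least $3$ into $m+u$ edges, with $u$ arbitrary. Their total weight is
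\[ Z_m[P]=\sum_{u\ge0}(2m+2u-1)!!\,[x^{2m+2u}]\,\frac{PU^u}{u!}=(2m-1)!!\,[x^{2m}]\,PB^{m+1/2}. \]
The series $B$ has positive coefficients and converges beyond $\tau$, with $B(\tau)=\tau^2/2\rho$. The distribution with generating function $B(\tau x)/B(\tau)$ has mean $2$ and variance $\tau^2(2\tau-1)/\rho$. Let $P=\sum P_lx^l$ be any series with $\|P\|=\sum|P_l|\tau^l<\infty$. The local limit theorem and dominated convergence give
\begin{equation}\label{eq:llt}
Z_m[1]\sim\frac{(m-1)!\,\rho^{-m}}{2\pi\sqrt{2\tau-1}},\qquad\frac{Z_m[P]}{Z_m[1]}\to P(\tau),\qquad|Z_m[P]|\le C\,\|P\|\,Z_m[1].
\end{equation}

The number of isomorphism classes is the total weight of the pairs $(\Gamma,\alpha)$ with $\alpha\in\operatorname{Aut}\Gamma$. The half-edges moved by $\alpha$ form a subgraph of minimal degree at least $2$. A bivalent vertex of this subgraph is fixed by $\alpha$, and its two half-edges are exchanged. So each component is a flipped loop, or a pair of exchanged parallel edges, or has no edge with both ends bivalent. Let $\Gamma_\alpha$ be the union of the components that are of the third kind or contain a marked vertex.

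Suppose that $\Gamma_\alpha$ is not empty. Its order $k$ is then positive, it has $O(k)$ vertices and edges, and its excess is at most $2k$. Subdivide each edge once and take the quotient by $\alpha$. A vertex either has an orbit of length at least $2$ or has its degree at least halved, so the quotient has excess at most $k$. The pair $(\Gamma_\alpha,\alpha)$ is determined by the quotient, the markings, the orbit lengths, and one shift for each edge orbit, taken modulo its length. By Lemma~\ref{lem:count} there are at most $C^kk^{k/2}$ such pairs. Each contributes at most
\[ Z_{d-k}\bigl[e^{Ckx}\exp(e^x/2+e^{2x}/4)\bigr]\le C^kZ_{d-k}[1]\le(C/d)^kZ_d[1]. \]
Here $e^{Ckx}$ accounts for the fixed half-edges at the marked vertices and at the vertices of $\Gamma_\alpha$, and the second factor for the remaining flipped loops and exchanged pairs. Since $k\le d$, the total is at most $\sum_{k\ge1}(C/\sqrt d)^kZ_d[1]=o(Z_d[1])$.

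The pairs with $\Gamma_\alpha$ empty contribute $Z_d[e^{rx}P]$ to $N_r(d)$ and $Z_d[(e^x-1-x)^rP]$ to $N'_r(d)$, where
\[ P=\exp\Bigl(\frac{e^x-1-x}{2}+\frac{(e^x-1)^2}{4}-\frac x2\Bigr). \]
The first term in the exponent is a flipped loop at a vertex of degree at least $4$. The second is a pair of exchanged edges. The third removes, by inclusion and exclusion, the ordinary trivalent vertices with a loop. As $e^\tau=1+2\tau$, we have $P(\tau)=e^{\tau^2}$, and \eqref{eq:llt} gives the result.
\end{proof}

\section{Proof of Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C}}\label{sec:ABC}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The first statement follows from Lemma~\ref{lem:span} and Propositions~\ref{prop:model} and~\ref{prop:kernel}.

For the second, let $d_0=\lfloor g/3\rfloor+1\le d$. The form $\mu_3^{2d_0}$ takes values in $\Lambda^{6d_0}H=0$. Contract it along the graph with one vertex and $3d_0$ loops. The result is a sum over all matchings of the half-edges of $2d_0$ trivalent vertices. Thus a combination with positive coefficients of the forms of all trivalent graphs of order $d_0$ vanishes. The graphs with a loop contribute zero by \eqref{eq:b}, and we are left with a nontrivial relation among contracted graphs.

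Disjoint union makes the span of the unmarked contracted graphs a polynomial ring. Multiplying our relation by the graphs of order $k=d-d_0$, and adding $r$ isolated marked vertices, therefore gives $N_0(k)$ independent elements of $\Rel_{g,r}(d)$. By Proposition~\ref{prop:count} and the inequality $k^k\ge e^{-d}d^k$, this number is at least $C^{-d}d^{\,d-g/3}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
For $d\le n$ we have $g\ge(d-r)/3$. The error term in Theorem~\ref{thm:B} is then at most $C^dd^{\,8d/9}$, which is $o((d-1)!\,\rho^{-d})$. By \eqref{eq:excess} we have $|\cG_{g,r}(d)|=N_r(d)$ for $d\le3g-3$, and $|\cG_{g,r}(n)|=N_r'(n)$. Proposition~\ref{prop:count} now gives the formulas for the individual degrees. The degrees below the top one contribute at most $\sum_{d<n}N_r(d)=O((n-2)!\,\rho^{-n})$ to the total dimension.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
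By Looijenga's theorem all of $\tR^{2n}(\cC_g^r)$ lies in $I^*(\cC_g^r)$. The products of two forms of positive degree span a subspace of $\tR^{2n}(\cC_g^r)$ of dimension at most
\[ \sum_{0<k<n}N_r(k)N_r(n-k)\le C\rho^{-n}\sum_{0<k<n}(k-1)!\,(n-k-1)!=O\bigl((n-2)!\,\rho^{-n}\bigr). \]
The codimension of this subspace is a lower bound for both numbers of generators, and $\dim\tR^*(\cC_g^r)$ is an upper bound. Now apply Theorem~\ref{thm:A}.
\end{proof}

\section{Proof of Theorem \ref{thm:D}}\label{sec:D}

\subsection{Upper bounds}

The graphs in Lemma~\ref{lem:span} have at most $6g-6$ unmarked vertices and at most $2r+18g$ half-edges. By Lemma~\ref{lem:count} there are at most $C^nn^{3g-3}$ underlying graphs, each with at most $(2n)^r$ markings. So $\dim\tR^*(\cC_g^r)\le C^nn^n$.

There are at most $C^n$ possibilities for the list of vertex degrees. For each list, \eqref{eq:contraction} shows that $\beta_\Gamma$ depends linearly on a linear form on $\bigotimes_v\Lambda^{\deg v}H$. So the dimension is also at most $C^n(2g)^{2r+18g}$, and this is at most $C^ng^{2n}$ when $n\ge g^2$.

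Now fix $g$. The number of lists of degrees of unmarked vertices is bounded independently of $r$. For each list, a combination of graph forms is the value of an $\Sp(H)$-invariant linear form at $\bigotimes_ie^{q_i}\otimes\bigotimes_v\mu_{\deg v}$. Split $H$ as $V\oplus V^*=\overline{F_z}\oplus F_z$. The $V$-component of $q$ has type $(1,0)$, since the map to the Jacobian is holomorphic, and the $V^*$-component is its conjugate. Hence the component of $e^q$ in $\Lambda^pV\otimes\Lambda^{p'}V^*$ lies in the ideal generated by the $1$-forms on $\cT$, unless $p,p'\le1$. It follows that $\bigotimes_ie^{q_i}$ takes values in the sum of those tensor products in which all but at most $6g-6$ factors are $(\C\oplus V)\otimes(\C\oplus V^*)$. This subspace has dimension $O(r^{6g-6}(g+1)^{2r})$. The group $\Sp(H)$ acts transitively on the splittings, so the restriction of the linear form for one splitting determines the differential form everywhere. This gives the upper bound for fixed $g$.

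\subsection{Lower bounds}

We restrict graph forms to a fiber $X^r$ and compare them with traces of matrices, in the spirit of \cite{Re}. Let $\mathcal A_{k,m}$ be the image of $\C[\mathfrak S_m]$ in $\End((\C^k)^{\otimes m})$. Its dimension is nondecreasing in $k$, and its commutant is $\Sym^m\End(\C^k)$. By Schur--Weyl duality and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:sw}
\dim\mathcal A_{k,m}\ge k^{2m}\binom{m+k^2-1}{m}^{-1}.
\end{equation}
The $m$-cycles span a subspace of dimension at least $\frac1m\dim\mathcal A_{k,m}$. Indeed, a random translate of a basis of permutations is again a basis, and on average a proportion $1/m$ of it consists of $m$-cycles.

On $X$ we have $q=\bv\,dx+\bv^*d\bar x$, where the tensors $\bv(x)\otimes\bv^*(x)$ span $V\otimes V^*=\End(V)$. Consider the paths from the marked vertex $1$ to the marked vertex $2$ through $m-1$ given marked vertices, in any order. The component of the form of such a path that involves $dx_1\,d\bar x_2$ is, up to sign, the trace of the product of $\bv_1\otimes\bv_2^*$ and the matrices $\bv_i\otimes\bv_i^*$ in the order of the path. So at least $\frac1m\dim\mathcal A_{g,m}$ of these forms are independent on every fiber.

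For $r\ge2$ take $m=r-1$, and apply \eqref{eq:sw} with $k=\min(g,\lceil\sqrt m\,\rceil)$. We obtain at least $C^{-r}\min(r,g^2)^r$ forms of the same degree that are independent on every fiber. For $r\le1$ take the form $1$. The products of these forms with a basis of $\tR^*(\cM_g)$ are independent, as one sees by inserting vertical vectors. By Theorem~\ref{thm:A},
\[ \dim\tR^*(\cC_g^r)\ge C^{-n}g^{3g-3}\min(r,g^2)^r\ge C^{-n}\min(n,g^2)^n, \]
where we used that $(n/k)^k\le e^n$ for $k=g$ and for $k=r$.

Finally fix $g$. Divide the vertices $3,\dots,r$ into three sets, of sizes $l$, $2m$ and $r-2-l-2m$. Take a path from $1$ to $2$ through the first set and a perfect matching of the second set, and leave the third set isolated. Different divisions give different multidegrees on $X^r$. The forms of the matchings span a copy of $(H^{\otimes2m})^{\Sp(H)}=\End_{\Sp(H)}(H^{\otimes m})$, which contains $\mathcal A_{2g,m}$. By \eqref{eq:sw}, each division gives at least $g^{2l}(2g)^{2m}r^{-O(1)}$ independent forms. The sum of $g^{2l}(2g)^{2m}$ over all divisions is at least $\frac12(g^2+2g+1)^{r-2}$. This proves Theorem~\ref{thm:D}. \qed

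\begin{thebibliography}{99}

\bibitem{Bo} B.~Bollob\'as, \emph{The asymptotic number of unlabelled regular graphs}, J. London Math. Soc. (2) \textbf{26} (1982), 201--206.

\bibitem{Ea} C.~J.~Earle, \emph{Families of Riemann surfaces and Jacobi varieties}, Ann. of Math. (2) \textbf{107} (1978), 255--286.

\bibitem{GZ} Z.~Gao and S.-W.~Zhang, \emph{Heights and periods of algebraic cycles in families}, arXiv:2407.01304.

\bibitem{Ha} R.~Hain, \emph{The rank of the normal functions of the Ceresa and Gross--Schoen cycles}, arXiv:2408.07809.

\bibitem{Jo} D.~Johnson, \emph{An abelian quotient of the mapping class group $\mathcal I_g$}, Math. Ann. \textbf{249} (1980), 225--242.

\bibitem{JL} R.~de Jong and S.~van der Lugt, \emph{Rings of tautological forms on moduli spaces of curves}, arXiv:2207.05428.

\bibitem{Ka} N.~Kawazumi, \emph{Johnson's homomorphisms and the Arakelov--Green function}, arXiv:0801.4218.

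\bibitem{KM} N.~Kawazumi and S.~Morita, \emph{The primary approximation to the cohomology of the moduli space of curves and cocycles for the stable characteristic classes}, Math. Res. Lett. \textbf{3} (1996), 629--641.

\bibitem{Ko} B.~Kostant, \emph{Lie algebra cohomology and the generalized Borel--Weil theorem}, Ann. of Math. (2) \textbf{74} (1961), 329--387.

\bibitem{Lo} E.~Looijenga, \emph{On the tautological ring of $\cM_g$}, Invent. Math. \textbf{121} (1995), 411--419.

\bibitem{thesis} S.~van der Lugt, \emph{Tautological differential forms on moduli spaces of curves}, Ph.D. thesis, Leiden University, 2022.

\bibitem{Mo93} S.~Morita, \emph{Abelian quotients of subgroups of the mapping class group of surfaces}, Duke Math. J. \textbf{70} (1993), 699--726.

\bibitem{Mo03} S.~Morita, \emph{Generators for the tautological algebra of the moduli space of curves}, Topology \textbf{42} (2003), 787--819.

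\bibitem{Pa} \'E.~de Panafieu, \emph{Analytic combinatorics of connected graphs}, arXiv:1605.08597.

\bibitem{Re} A.~Regev, \emph{Codimensions and trace codimensions of matrices are asymptotically equal}, Israel J. Math. \textbf{47} (1984), 246--250.

\bibitem{We} H.~Weyl, \emph{The classical groups}, Princeton University Press, 1939.

\end{thebibliography}

\end{document}
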